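\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\spinc}{Spin\textsuperscript{c} }
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

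\begin{document}

\title[The polarization class in Heegaard Floer theory]{The polarization class in ordinary and real Heegaard Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each path between the two tori of a Heegaard diagram of $Y$ we assign a \spinc structure on $Y$, extending the plane fields that Gripp and Huang assign to generators. We show that the index of the resulting family of Dirac operators is the polarization class of Heegaard Floer theory, up to an explicit basepoint term. We prove the same identity in $KR$-theory for real Heegaard Floer homology, where such a description was conjectured by Bonciocat. In both theories we then determine exactly when this obstruction to a Floer homotopy type vanishes stably.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed, connected, oriented 3-manifold. The Heegaard Floer groups of Ozsv\'ath and Szab\'o~\cite{OS} are the Lagrangian Floer homology of two tori $\TT_\alpha$ and $\TT_\beta$ in a symmetric product of a Heegaard surface. Suppose that $Y$ carries an orientation preserving involution $\tau$ whose fixed set $F$ is a nonempty link. Guth and Manolescu~\cite{GM} defined a real version of the theory, in which $\TT_\beta$ is replaced by the fixed set of an antiholomorphic involution of the symmetric product.

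Every pair of Lagrangians has a \emph{polarization class}, which is a homotopy class of maps from the space of paths between them to $U/O$. Its restriction to loops is the Maslov index, and its two-dimensional part governs orientations. Cohen, Jones and Segal~\cite{CJS} identified the whole class as the obstruction to the framings that are needed to refine Floer homology to a stable homotopy type.

In Seiberg--Witten theory the polarization class comes from the family of Dirac operators over the Picard torus of $Y$; see~\cite{KrM} and~\cite[Chapter 35]{KM}. In Heegaard Floer theory the lowest parts of the class are understood. Ozsv\'ath--Szab\'o~\cite{OS} computed the Maslov index, Gripp--Huang~\cite{GH} expressed it through homotopy classes of plane fields, and orientations were treated in~\cite{OS,AM}. For grid diagrams, Manolescu--Sarkar~\cite{MS} constructed framings combinatorially. In the real theory, gradings were studied in~\cite{GM,Sr}, and Bonciocat~\cite{Bo} studied the obstructions to $\Z/2$-gradings and to integer coefficients. He conjectured that the full polarization class is described by an Atiyah--Bott--Shapiro pushforward in $KR$-theory~\cite[Conjecture 9.2]{Bo}. In this paper we identify the class with that pushforward, for every diagram and with no hypothesis on $b_1(Y)$ or on the \spinc structure.

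We begin with some notation. Let $(\Sigma,\ba,\bb,w)$ be a Heegaard diagram of genus $g\ge1$ for $Y$. Fix a complex structure on $\Sigma$ and put $X=\Sym^g(\Sigma)$. Let $\PP$ be the space of paths $\gamma:[-1,1]\to X$ from $\TT_\alpha$ to $\TT_\beta$. Let $\widehat\PP\subset\PP$ consist of the paths of divisors that avoid a fixed small disk around $w$.

Tangent vectors to the oriented curves $\alpha_i$ give a complex framing of $TX$ along $\TT_\alpha$, and likewise for $\TT_\beta$. Comparing these framings along a path defines a class
$$\rho\in K^{-1}(\PP)=[\PP,U].$$
The polarization class is the image $r(\rho)$ of $\rho$ under $U\to U/O$. The line bundle $\HH$ of the divisor $w+\Sym^{g-1}(\Sigma)$ is trivialized along both tori by its canonical section. In the same way it defines a class $n\in K^{-1}(\PP)$, which vanishes on $\widehat\PP$.

In a \emph{real} diagram, $\tau$ exchanges the two handlebodies, acts antiholomorphically on $\Sigma$, fixes $w$, and takes $\alpha_i$ to $\beta_i$. It then acts on $X$, and on $\PP$ by $(\tau\gamma)(s)=\tau(\gamma(-s))$. The fixed set $\PP^R$ is the space of paths from $\TT_\alpha$ to $X^\tau$, which is the path space of the real theory. We denote its polarization class by
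$$\rho^R\in KO^1(\PP^R)=[\PP^R,U/O],$$
and the corresponding class of $\HH$ by $n^R$. We put $\widehat\PP^R=\PP^R\cap\widehat\PP$.

A family $\fS$ of \spinc structures on $Y$, parametrized by a space $A$, has an Atiyah--Bott--Shapiro pushforward $\ind(\fS)\in K^{-1}(A)$. This is the topological index of its Dirac operators. A family of Real \spinc structures has a pushforward $\ind^R(\fS)\in KO^1(A)$. We recall both in Section~\ref{SecClasses}. Our main result is the following.

\begin{thm}\label{main}
Every Heegaard diagram of $Y$ determines a family $\fS$ of \spinc structures on $Y$, parametrized by $\PP$, with the following properties.
\begin{enumerate}
\item[(a)] At the constant path $\xx\in\TT_\alpha\cap\TT_\beta$, the family is the \spinc structure of the plane field $\widetilde{\mathrm{gr}}(\xx)$ of~\cite{GH}.
\item[(b)] We have $\rho=\ind(\fS)+n$ in $K^{-1}(\PP)$.
\item[(c)] If the diagram is real, then $\fS$ restricts over $\PP^R$ to a family of Real \spinc structures, and $\rho^R=\ind^R(\fS)+n^R$ in $KO^1(\PP^R)$.
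\item[(d)] For a diagram with several basepoints, all fixed by $\tau$ in the real case, the identities $\rho=\ind(\fS)$ and $\rho^R=\ind^R(\fS)$ hold on the paths that avoid the basepoints.
\end{enumerate}
\end{thm}

\begin{rmk}
On loops in $\PP$, part (b) is the formula $\mu=\langle c_1(\fs),\cdot\,\rangle+2n_w$ for the Maslov index of a periodic class. The rest of (b) is what the isomorphism with monopole Floer homology leads one to expect, though we know of no written proof. The classes in (c) have 2-torsion, so (c) cannot be checked with the Chern character.
\end{rmk}

\begin{rmk}
Theorem~\ref{main} is an identity between $K$-theory classes. We do not construct Floer spectra. Nor do we address the further expectation in~\cite{Bo} that the set of choices of gradings or coefficients can be made canonical by higher Fukaya operations.
\end{rmk}

The theorem makes the obstruction computable. Let $\CC$ be a component of $\widehat\PP$ or of $\widehat\PP^R$, and let $\fs$ be the \spinc structure, or Real \spinc structure, of its paths. Stabilizing the diagram near $w$ takes $\CC$ to a component of the new path space. In the real case we stabilize in pairs exchanged by $\tau$. We say that the polarization class is \emph{stably zero} on $\CC$ if it vanishes on $\CC$ and on all the components obtained in this way.

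Let $y_1,\dots,y_b$ be a basis of $H^1(Y;\Z)$ in the ordinary case, and of the lattice $\{y:\tau^*y=-y\}$ in the real case. Let $J=(S^1)^b$ be the torus whose fundamental group is this lattice. For $I\subset\{1,\dots,b\}$, let $\theta_I\in KO^{|I|}(J)$ be the product of the generators of $\widetilde{KO}{}^1(S^1)$ on the factors in $I$. These classes are a basis of $KO^*(J)$ over $KO^*(\pt)$, and of $K^*(J)$ over $K^*(\pt)$.

\begin{cor}\label{CorOrd}
For a component $\CC$ of $\widehat\PP$ there is a map $a:\CC\to J$ such that
$$\rho=a^*\Big(\sum_i\pm\tfrac12\langle c_1(\fs)\,y_i,[Y]\rangle\,\theta_i+\sum_{i<j<k}\pm\langle y_iy_jy_k,[Y]\rangle\,\theta_{ijk}\Big).$$
The polarization class is stably zero on $\CC$ if and only if $c_1(\fs)$ is torsion and all the triple cup products of $Y$ are even.
\end{cor}

\begin{cor}\label{CorReal}
For a component $\CC$ of $\widehat\PP^R$ there are a map $a:\CC\to J$ and elements $\varepsilon_I\in KO^{1-|I|}(\pt)$, depending only on $(Y,\tau,w,\fs)$ and the basis, such that
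$$\rho^R=a^*\Big(\sum_{1\le|I|\le3}\varepsilon_I\,\theta_I\Big).$$
The polarization class is stably zero on $\CC$ if and only if every $\varepsilon_I$ vanishes. We have $\varepsilon_i=\pm\frac12\langle c_1(\fs)\,y_i,[Y]\rangle\in\Z$, and $\varepsilon_{ij}$ and $\varepsilon_{ijk}$ lie in $\Z/2$.

If $F$ is connected, represent the $y_i$ by generic equivariant maps $\varphi_i:Y\to U(1)$ with $\varphi_i(w)=1$, where $\tau$ acts on $U(1)$ by conjugation. Put $Y_I=\bigcap_{i\in I}\varphi_i^{-1}(-1)$. Then, modulo $2$, $\varepsilon_{ij}$ is the number of circles of $Y_{ij}$ preserved by $\tau$, and $\varepsilon_{ijk}$ is the number of points of $Y_{ijk}/\tau$.
\end{cor}

\begin{rmk}
If $b_1(Y)=b_1(Y/\tau)$, then $J$ is a point. So the real polarization class vanishes on $\widehat\PP^R$ for the branched double cover of any knot in $S^3$. In contrast, let $\tau$ exchange the summands of $T^3\#T^3$, and let $c_1(\fs)=0$. Then $Y_{ij}$ is a pair of exchanged circles and $Y_{123}$ is a pair of points. Hence $\varepsilon_{123}$ is the only nonzero coefficient. This obstruction is detected neither by gradings nor by signs.
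\end{rmk}

The method comes from Gripp and Huang~\cite{GH}. They correct a gradient-like vector field along the flow lines of a generator, and they recover the Maslov index from the Pontryagin--Thom construction. We make the same correction on each handlebody as the generator moves over the whole torus, and we take the Pontryagin--Thom collapse in $KR$-theory. The Riemann--Roch description of $TX$ that we use is classical; see~\cite{Mac}. It determines the polarization class up to a contribution from each handlebody, and a symmetry of the handlebody shows that this contribution is zero.

In Section 2 we construct $\fS$, prove part (a), and restate parts (b) and (c) as one identity in a relative $KR$-group. Section 3 proves that identity. In Section 4 we compute the index over $J$. Section 5 treats stabilizations and extra basepoints, which completes the proofs of the corollaries and of part (d).

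\section{The family of \spinc structures}

We use Atiyah's $KR$-theory~\cite{At1}, with compact supports on locally compact spaces and in its representable form on path spaces. Let $\R^\sigma$ be the line with the involution $s\mapsto-s$. Then $KR(A\times\R^\sigma)=KR^1(A)$. Suppose that the involution of $A$ is trivial. A Real bundle on $A\times[-1,1]$ that is framed at the ends is then the same as a bundle on $A\times[-1,0]$ with a framing at $-1$ and a real subbundle at $0$. This is the usual identification of $KR^1(A)=KO^1(A)$ with $[A,U/O]$.

The arguments of Sections 2 and 3 are written for real diagrams, and every choice on the $\beta$ side is the image under $\tau$ of the choice on the $\alpha$ side. For an ordinary diagram one omits the involution, replaces $KR$ by $K$, and makes the choices on the two sides independently.

\subsection{The construction}\label{SecCon}

Write $Y=H_\alpha\cup(\Sigma\times[-1,1])\cup H_\beta$, with $\Sigma$ oriented as $\partial H_\alpha$. Choose a Morse function $f:Y\to\R$ compatible with the diagram, which is the coordinate $s$ on $\Sigma\times[-1,1]$ and satisfies $f<-1$ in the interior of $H_\alpha$. Choose a gradient-like field $v$ equal to $\partial_s$ on $\Sigma\times[-1,1]$. We arrange that $f\circ\tau=-f$ and $\tau_*v=-v$. Away from the critical points, the oriented plane field $v^\perp$ defines a \spinc structure $\fs_v$ with determinant line $v^\perp$.

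Define compatible subspaces of $X\times\R^\sigma$ and $X\times Y$ by
\begin{align*}
B&=(\TT_\alpha\times(-\infty,-1])\cup(X\times[-1,1])\cup(\TT_\beta\times[1,\infty)),\\
Z&=(\TT_\alpha\times H_\alpha)\cup(X\times\Sigma\times[-1,1])\cup(\TT_\beta\times H_\beta).
\end{align*}
We will put a Real \spinc structure on the pullback of $TY$ to $Z$.

Let $D\subset X\times\Sigma$ be the universal divisor, and let
$$L=\OO(D-w).$$
This is a Real line bundle of degree $g-1$ along $\Sigma$. On the middle piece of $Z$, the bundle $TY\oplus\R=T\Sigma\oplus\C$ is a Real vector bundle, and $\fs_v$ is its canonical Real \spinc structure. There we take $\fs_v\otimes L$.

Let $H_\alpha^\circ$ be $H_\alpha$ without its critical points. For $\xx=(x_1,\dots,x_g)\in\TT_\alpha$, let $\ell_{x_i}\subset H_\alpha^\circ$ be the flow line from the $i$th critical point of index 1 to $x_i$. Let $\ell_w$ be the flow line from the minimum to $w$. As $\xx$ varies, the chains
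$$\ell_{x_1}+\dots+\ell_{x_g}-\ell_w$$
sweep out a closed, cooriented submanifold of codimension two in $\TT_\alpha\times H_\alpha^\circ$. Let $\Lambda$ be the line bundle with a transverse section vanishing on this submanifold. Over $\TT_\alpha\times\Sigma$ the zero set is $D-w$, so the section identifies $\Lambda$ with $L$ there.

\begin{lemma}\label{extend}
The structure $\fs_v\otimes\Lambda$ extends over $\TT_\alpha\times H_\alpha$, uniquely up to isomorphism.
\end{lemma}

\begin{proof}
Let $N$ be a small ball around a critical point of index $k\in\{0,1\}$. The pair $\TT_\alpha\times(N,\partial N)$ has no cohomology below degree 3, and its third cohomology is $\Z$. So an extension is unique, and it exists if $c_1$ vanishes on one sphere $\{\xx\}\times\partial N$. On that sphere $v^\perp$ has Euler number $2(-1)^k$, and $\Lambda$ has degree $-(-1)^k$. Hence $c_1(\fs_v\otimes\Lambda)=e(v^\perp)+2c_1(\Lambda)$ vanishes there.
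\end{proof}

Doing the same on $H_\beta$, we obtain the structure on $Z$. Extend each $\gamma\in\PP$ to $\R$ by constants. We define $\fS$ to be the pullback under
$$\PP\times Y\to Z,\qquad(\gamma,y)\mapsto(\gamma(f(y)),y).$$
This map is equivariant, so $\fS$ is a family of Real \spinc structures over $\PP^R$.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The flow lines through the points of $\xx$ and through $w$, together with their endpoints, lie in $g+1$ disjoint balls. Outside these balls the twisting line bundle is trivialized, so $\fS_\xx$ agrees with $\fs_v$. The field that defines $\widetilde{\mathrm{gr}}(\xx)$ in~\cite[Section 2.1]{GH} agrees with $v$ outside the same balls. A \spinc structure is determined by its restriction to their complement.
\end{proof}

\subsection{Three relative classes}\label{SecClasses}

Embed $Y$ equivariantly in $\C^N\times\R^\sigma$, with last coordinate $f$, as a product over a neighborhood of $[-1,1]$. Let $\nu$ be a thin invariant tubular neighborhood, also a product there. Since $\nu\oplus TY\oplus\R=\C^{N+1}$, a Real \spinc structure $\fs$ determines an Atiyah--Bott--Shapiro Thom class $u_\fs\in KR(\nu)$; see~\cite{At2}. We use the convention that computes the index of the Dirac operator of $\fs$. In this convention, twisting $\fs$ by a line bundle multiplies $u_\fs$ by that bundle.

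Extension by zero and Bott periodicity give the pushforward
$$\pi_!:KR^k(Y)\cong KR^k(\nu)\to KR^k(\C^N\times\R^\sigma)=KR^{k+1}(\pt).$$
For a family $\fS$ over $A$, the image of the Thom class in $KR(A\times\R^\sigma)$ is by definition $\ind^R(\fS)$. Without the involution we get $\ind(\fS)$.

The pullback of $\nu$ to $Z$ is an open subset of $B\times\C^N$. Extending the Thom class of the structure on $Z$ by zero, we obtain a class
$$\bd\in KR(B\times\C^N)=KR(B).$$
The bundles $TX$ and $\HH$ pull back to Real bundles on $B$ that are trivialized on its two ends. They define classes
$$\bt=[TX]-[\C^g],\qquad\bn=[\HH]-[\C]$$
in $KR(B)$.

Consider the map $e:\PP\times\R^\sigma\to B$ given by $e(\gamma,s)=(\gamma(s),s)$. By the definitions, the pullbacks of $\bt$, $\bn$ and $\bd$ to $\PP^R\times\R^\sigma$ are $\rho^R$, $n^R$ and $\ind^R(\fS)$. For an ordinary diagram their pullbacks are $\rho$, $n$ and $\ind(\fS)$. So parts (b) and (c) of Theorem~\ref{main} follow from the next statement.

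\begin{thm}\label{rel}
We have $\bt=\bd+\bn$ in $KR(B)$ for a real diagram, and in $K(B)$ for an ordinary one.
\end{thm}

\section{The comparison with the Dirac index}

We need the index theorem for families~\cite{AS4,AS5} in the following form. Consider a continuous family of closed Riemann surfaces with holomorphic line bundles over a compact base, embedded fiberwise in $\C^N$. The Pontryagin--Thom class of the family equals the index bundle $H^0-H^1$ of $\bar\partial$. If the family has an antiholomorphic involution covering an involution of the base, then the equality holds in $KR$ of the base.

Applied over $X$, this theorem shows that $\bt-\bd-\bn$ is supported on the ends of $B$. To control what is left, we apply it over a larger base.

\begin{proof}[Proof of Theorem~\ref{rel}]
\emph{Step 1: a symmetry of the handlebody.} Start with a ball and its rotation by $\pi$ about an axis. Attach $g$ handles $[-1,1]\times D^2$, each to a pair of disks exchanged by the rotation. Extend the rotation over each handle by $(s,x,y)\mapsto(-s,x,-y)$. Take the belt circles as the curves $\alpha_i$, and take an endpoint of the axis as $w$.

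This is a model for $(H_\alpha,\ba,w)$. It has an orientation preserving involution $\iota$ that fixes $w$ and reflects each $\alpha_i$, and it carries an invariant pair $(f,v)$. The pair $(f,v)$ is determined by the diagram up to deformation and diffeomorphisms fixing $\Sigma$; see~\cite[Section 6]{JTZ}. Neither changes $\bd$, so we may assume that $\iota$ preserves $f$ and $v$. Let $\iota'$ be the corresponding involution of $H_\beta$, so that $\iota'=\tau\iota\tau$ in the real case.

The map $\iota$ reflects every factor of $\TT_\alpha=(S^1)^g$. The Chern character embeds $K^{-1}(\TT_\alpha)$ in the odd rational cohomology of this torus. Therefore
\begin{equation}\label{minus}
K^{-1}(\TT_\alpha)\text{ is torsion free, and }\iota^*\text{ acts on it by }-1.
\end{equation}

\medskip
\emph{Step 2: a family of diagrams.} Let $G$ be a wedge of two circles $G_\alpha$ and $G_\beta$, with wedge point $*$, and let the involution of $G$ exchange the circles. Let $\Sigma_G\to G$ be the surface bundle with fiber $\Sigma$ over $*$, with monodromy $\iota$ around $G_\alpha$ and monodromy $\iota'$ around $G_\beta$. It has a section $w$ and an involution extending $\tau$. The space of complex structures on $\Sigma$ is contractible, so the given structure extends fiberwise over $G_\alpha$. We carry it to $G_\beta$ in such a way that $\tau$ is antiholomorphic.

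Let $X_G$ be the fiberwise $g$th symmetric product of $\Sigma_G$. Over $G_\alpha$ it contains the mapping torus $\widetilde\TT_\alpha$ of $\iota$ on $\TT_\alpha$. Over $G_\beta$ it contains the mapping torus $\widetilde\TT_\beta$ of $\iota'$ on $\TT_\beta$. Put
$$B_G=(\widetilde\TT_\alpha\times(-\infty,-1])\cup(X_G\times[-1,1])\cup(\widetilde\TT_\beta\times[1,\infty)).$$
The fiber of $B_G$ over $*$ is $B$. We claim that our three classes extend to classes $\bt_G$, $\bn_G$ and $\bd_G$ in $KR(B_G)$.

For $\bt$, use the vertical tangent bundle of $X_G$. Along $\widetilde\TT_\alpha$ it is the complexification of $g$ real lines, each with monodromy $-1$ around $G_\alpha$. Multiplying the tangent vectors to the $\alpha_i$ by a path from $1$ to $-1$ in $U(1)$ gives a complex framing that extends the original one. For $\bn$, use $\HH=\OO(D)|_w$. Its canonical section does not vanish on $\widetilde\TT_\alpha$ or $\widetilde\TT_\beta$.

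For $\bd$, use the mapping torus of $\iota$ on $H_\alpha$, which is a bundle of handlebodies over $G_\alpha$ with boundary $\Sigma_G|_{G_\alpha}$. Since $\iota$ preserves $v$, $w$ and each $\alpha_i$, both $\fs_v$ and $\Lambda$ are defined on its pullback to $\widetilde\TT_\alpha$, away from the critical points. The proof of Lemma~\ref{extend} applies to this bundle, with the Thom isomorphism in place of the K\"unneth formula. After increasing $N$, the embedding of $H_\alpha$ extends to a fiberwise embedding over $G_\alpha$. We do the same over $G_\beta$, and we use $\fs_v\otimes L$ on the middle piece. The collapse of Section~\ref{SecClasses} now defines $\bd_G$.

\medskip
\emph{Step 3: the middle piece.} The restriction of $\bd_G$ to $X_G\times\{0\}$ is the Pontryagin--Thom class of the family of surfaces with the line bundle $L$. By the index theorem it equals $\ind\bar\partial_L$. Consider the exact sequences
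\begin{gather*}
0\to\OO\to\OO(D)\to\OO_D(D)\to0,\\
0\to L\to\OO(D)\to\OO(D)|_w\to0
\end{gather*}
on the fibers. In each sequence the cone of the first map, on Dolbeault complexes, has cohomology of constant rank. This cohomology is $H^0(\OO_D(D))=TX$ in the first case and $\HH$ in the second. All the maps respect the Real structures, so
$$\ind\bar\partial_L=\ind\bar\partial_\OO+TX-\HH\quad\text{in }KR(X_G).$$

The index of $\bar\partial_\OO$ is $\C-H^1(\OO)$, and it is pulled back from $G$. Every Real bundle on $G$ is trivial: a real basis over $*$ extends over $G_\alpha$, and the involution carries it over $G_\beta$. Hence $\ind\bar\partial_\OO=1-g$, and
$$\ind\bar\partial_L=(TX-g)-(\HH-1).$$
Thus $\bt_G-\bd_G-\bn_G$ restricts to zero in $KR(X_G\times[-1,1])=KR(X_G)$.

\medskip
\emph{Step 4: the ends.} The complement of $X_G\times[-1,1]$ in $B_G$ consists of two open ends, which the involution exchanges. So there is an exact sequence
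$$K^{-1}(\widetilde\TT_\alpha)\to KR(B_G)\to KR(X_G).$$
By Step 3, the class $\bt_G-\bd_G-\bn_G$ is the image of some $\widetilde\kappa\in K^{-1}(\widetilde\TT_\alpha)$. Restricting to the fiber over $*$, we see that $\bt-\bd-\bn$ is the image of $\kappa=\widetilde\kappa|_{\TT_\alpha}$.

A class restricted from a mapping torus is invariant under the monodromy, so $\iota^*\kappa=\kappa$. By (\ref{minus}), $\kappa=0$. For an ordinary diagram the first group in the sequence is $K^{-1}(\widetilde\TT_\alpha)\oplus K^{-1}(\widetilde\TT_\beta)$, and the argument applies to each summand.
\end{proof}

\section{The index over the Picard torus}\label{SecPic}

Let $\CC$ be a component of $\widehat\PP$ or $\widehat\PP^R$. Over $\CC$ we have $\fS=\fs\otimes\MM$, where $\MM$ is a line bundle on $\CC\times Y$ that is trivial on each $\{\gamma\}\times Y$. In the real case $\MM$ is Real. The family does not vary near $w$, because the paths avoid a disk around it. So $\MM$ is trivialized on $\CC\times\{w\}$.

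Such bundles are classified by the group of maps $Y\to U(1)$ that send $w$ to $1$, taken equivariant in the real case. For an invariant metric, this group deformation retracts onto its harmonic elements. These form the lattice spanned by $y_1,\dots,y_b$, so the classifying space is $J$. We obtain a map $a:\CC\to J$ along which $\MM$ is pulled back from the universal bundle $\MM_J$. By Theorem~\ref{main}, the class $\rho$ or $\rho^R$ on $\CC$ is $a^*\pi_!(\MM_J)$.

Let $\varphi_i:Y\to U(1)$ represent $y_i$. Then $\MM_J$ is a tensor product of $b$ line bundles. The $i$th is pulled back from the Hopf bundle on $S^1\wedge U(1)=\C P^1$ by the $i$th coordinate of $J$ and by $\varphi_i$. Its class is $1\pm\theta_iu_i$, where $u_i\in KR^{-1}(Y)$ is the pullback by $\varphi_i$ of the Thom class of the point $-1\in U(1)$. Put $u_I=\prod_{i\in I}u_i$. Expanding the product, we get
\begin{equation}\label{expand}
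\pi_!(\MM_J)=\sum_I\varepsilon_I\,\theta_I,\qquad\varepsilon_I=\pm\pi_!(u_I).
\end{equation}
The coefficient $\varepsilon_I$ lies in $KO^{1-|I|}(\pt)$ in the real case and in $K^{1-|I|}(\pt)$ in the ordinary case. If $(\varphi_i)_{i\in I}$ is transverse to $(-1,\dots,-1)$, then $u_I$ is the Thom class of the preimage $Y_I$. In that case $\pm\varepsilon_I$ is the index of $Y_I$ with its induced structure.

\subsection{The ordinary case}\label{SecOrd}

Here transversality can always be achieved. The coefficient $\varepsilon_I$ vanishes when $|I|$ is even, since $K^{\mathrm{odd}}(\pt)=0$. It vanishes when $|I|>3$, since $Y_I$ is empty. The surface $Y_i$ has index $\frac12\langle c_1(\fs),[Y_i]\rangle$. The index of $Y_{ijk}$ is its signed number of points, which is $\pm\langle y_iy_jy_k,[Y]\rangle$. This proves the formula in Corollary~\ref{CorOrd}.

The map $U\to U/O$ represents the realification $r:K^1\to KO^1$, which is $KO^*$-linear. On coefficients, $r:K^0(\pt)\to KO^0(\pt)$ is multiplication by $2$, and $r:K^{-2}(\pt)\to KO^{-2}(\pt)$ is the surjection $\Z\to\Z/2$. Hence $r(\pi_!\MM_J)$ vanishes if and only if every $\langle c_1(\fs)\,y_i,[Y]\rangle$ is zero and every $\langle y_iy_jy_k,[Y]\rangle$ is even. The first condition says that $c_1(\fs)$ is torsion.

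\subsection{The real case}\label{SecReal}

We have $\varepsilon_\emptyset\in KO^1(\pt)=0$. Forgetting the Real structure is an isomorphism $KO^0(\pt)\to K^0(\pt)$, so $\varepsilon_i$ has the same value as in Section~\ref{SecOrd}. Equivariant transversality can fail along $F$, so the higher terms need a separate argument.

\begin{lemma}
If $|I|\ge4$, then $\varepsilon_I=0$.
\end{lemma}

\begin{proof}
Put $k=|I|$, and let $S^{k\sigma}$ be the one-point compactification of $(\R^\sigma)^k$. The class $u_I$ is the pullback of the Thom class of $S^{k\sigma}$ by an equivariant map from $Y$. The sphere $S^{k\sigma}$ has an equivariant cell structure with $j$-skeleton $S^{j\sigma}$. By equivariant cellular approximation, the map from $Y$ can be deformed into $S^{3\sigma}$.

The Thom class of $S^{k\sigma}$ restricts to $\eta^{k-3}$ times that of $S^{3\sigma}$, where $\eta\in KO^{-1}(\pt)$ is the Euler class of $\R^\sigma$. So $\varepsilon_I$ lies in $\eta^{k-3}KO^{-2}(\pt)$. This group is zero, because $\eta\,KO^{-2}(\pt)\subset KO^{-3}(\pt)=0$.
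\end{proof}

Now suppose that $F$ is connected. Each $\varphi_i$ takes the values $\pm1$ on $F$, so it equals $1$ there. Thus $\tau$ acts freely near $Y_I$, and we may assume transversality. Two components of $Y_I$ exchanged by $\tau$ contribute the realification of the complex index of one of them. For a pair of points this is the nonzero element of $KO^{-2}(\pt)$. For a pair of circles it is zero, as $K^{-1}(\pt)=0$.

It remains to consider a circle $S\subset Y_{ij}$ preserved by $\tau$, on which the action is antipodal. A decomposition into one free $0$-cell and one free $1$-cell gives $KR(S)=\Z$. So a Thom class in the given degree is unique up to sign, and we may use the invariant framing of $S$. The index is then the dimension modulo $2$ of the kernel of $d/d\vartheta$ on the functions satisfying $h(\vartheta+\pi)=\overline{h(\vartheta)}$; see~\cite{AS5}. This kernel is $\R$, so $S$ contributes $1$. We have proved all the formulas in Corollary~\ref{CorReal}.

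\section{Stabilization and several basepoints}

\subsection{Stabilization}

A stabilization changes $\fS$ only inside a ball, or inside two balls exchanged by $\tau$. It therefore preserves $\fs$ and the class (\ref{expand}). So if the image of (\ref{expand}) in $KO^1(J)$ vanishes, the polarization class is stably zero. The converse follows from the next lemma, which makes $a^*$ injective after stabilization. This will finish the proofs of Corollaries~\ref{CorOrd} and~\ref{CorReal}.

\begin{lemma}
Let $\CC'$ be obtained from $\CC$ by $k\ge g$ stabilizations inside the disk around $w$. Then $a:\CC'\to J$ has a right homotopy inverse.
\end{lemma}

\begin{proof}
Let $p=p_1+\dots+p_k$ be the sum of the new intersection points. In the stabilized surface, take the complement of the original disk around $w$, and enlarge it by thin fingers so that it contains the $p_j$. We do this invariantly and away from $w$, and we call the result $\Sigma_0$. Put $m=g+k$. Let $Q$ be the space of paths in $\Sym^m(\Sigma_0)$ from $\TT_\alpha+p$ to $\TT_\beta+p$. In the real case, let $Q$ be the space of paths from $\TT_\alpha+p$ to the fixed set. Then $Q$ lies in the new path space, and some component $Q_0$ of $Q$ lies in $\CC'$.

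The space $\Sym^m(\Sigma_0)$ is equivariantly homotopy equivalent to $\Sym^m(\Sigma\setminus w)$. Since $m\ge2g$, the Abel--Jacobi map $\Sym^m(\Sigma\setminus w)\to\Pic^m(\Sigma)$ is a bundle of affine spaces. Indeed, by Riemann--Roch each fiber is a projective space of dimension $m-g$ with a hyperplane removed. So this map is also an equivariant homotopy equivalence, and we may replace the symmetric product by the torus $\Pic^m(\Sigma)$ in the definition of $Q$.

The two Heegaard tori inject on fundamental groups, with images the spans $A_\alpha$ and $A_\beta$ of the curves in $H_1(\Sigma)$. Each component of the fixed set of $\Pic^m(\Sigma)$ is a subtorus with fundamental group $H_1(\Sigma)^\tau$. It follows that $Q_0$ is aspherical. Its fundamental group is $A_\alpha\cap A_\beta$ in the ordinary case, and it is $A_\alpha\cap H_1(\Sigma)^\tau=(A_\alpha\cap A_\beta)^\tau$ in the real case.

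Poincar\'e duality on $\Sigma$ identifies $A_\alpha\cap A_\beta$ with $H^1(Y;\Z)\subset H^1(\Sigma;\Z)$. It takes invariant classes to anti-invariant ones, because $\tau$ reverses the orientation of $\Sigma$. On the middle surface, $\MM$ differs from $\OO(D)$ by a constant bundle. So $a_*$ takes a loop of paths to the Poincar\'e dual, up to sign, of the loop of divisors traced by their midpoints. Hence $a|_{Q_0}$ is an isomorphism on fundamental groups, and therefore a homotopy equivalence.
\end{proof}

\subsection{Several basepoints}

Consider a diagram with basepoints $w_1,\dots,w_l$, so that there are $m=g+l-1$ curves of each kind. The function $f$ now has $l$ minima and $l$ maxima. We define $\fS$ as in Section~\ref{SecCon}, with $X=\Sym^m(\Sigma)$ and $L=\OO(D-w_1-\dots-w_l)$.

\begin{proof}[Proof of Theorem~\ref{main}(d)]
Remove small disks around the $w_j$ from $\Sigma$, and glue in a sphere $S_0$ with $l$ holes that contains a new basepoint. In the real case, give $S_0$ a reflection that preserves each hole and fixes the new basepoint. We obtain a diagram of genus $m$ with one basepoint, for a manifold $Y'$.

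The paths that avoid the removed disks are also paths for the new diagram. The two diagrams give them the same polarization class, since the symmetric products and the tori agree near these paths. By parts (b) and (c), this class is the index of the family $\fS'$ on $Y'$. We must compare it with the index of $\fS$.

Let $M\subset Y$ be the complement of ball neighborhoods of the closed flow lines through the $w_j$. Then $Y'$ is the union of $M$, the product $S_0\times[-1,1]$, and two balls. We may use the same pair $(f,v)$ on $M$ in both manifolds. The families $\fS$ and $\fS'$ then agree on $M$, and neither depends on the path outside a compact subset of the interior of $M$.

On a component of the path space we can therefore write $\fS=\fs\otimes\MM$ and $\fS'=\fs'\otimes\MM$. Here $\fs$ and $\fs'$ agree on $M$, and $\MM$ is trivialized outside that compact subset. A constant family has index zero, since $KO^1(\pt)=0$ and $K^{-1}(\pt)=0$. So each index is the pushforward of $\MM-1$. This class is supported in the interior of $M$, and the two pushforwards agree by excision.
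\end{proof}

\end{document}
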